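# Contextual advantages for maximum confidence discrimination of arbitrary ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contextual advantages for state discrimination are known for particular families of qubit states. We treat ensembles with any number of states, any priors and any finite dimension. Given the confusabilities of the relevant eigenspaces, we find the exact confidence that a noncontextual model allows an uncharacterised detector at each outcome rate. It is the confidence of an optimal classical test between the Nussbaum–Szkoła distributions. Quantum theory exceeds this value at some rate if and only if the state to be identified does not commute with the average state. The advantage obeys the sharp bound $1-C^{(\mathrm Q)}\ge(1-C^{(\mathrm{NC})})^2$, so it never exceeds $1/4$. We give a noise-robust form of the noncontextual inequality, and correct the range of rates previously reported to show an advantage for noisy qubits. Finally, minimum-error discrimination of $n$ equiangular states with positive overlap $g$ has a contextual advantage exactly when $g>1-4/n$.

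## I. Introduction

A claim of quantum advantage needs a classical benchmark. For prepare-and-measure experiments, one is supplied by noncontextual ontological models, in which procedures that cannot be told apart have the same representation [1]. State discrimination [2] is a natural task on which to use this benchmark, since many protocols reduce to it.

Schmid and Spekkens showed that minimum-error discrimination (MED) of two pure states outperforms every noncontextual model with the same confusability [3]. Flatt, Lee, Roch i Carceller, Brask and Bae [4] took up the confidence [5], which is the probability that a detection event identifies the preparation correctly. They introduced the certifiable maximum confidence of an uncharacterised detector with a known outcome rate. They then compared its quantum and noncontextual values for two equiprobable qubit states, either pure or equally depolarised.

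Later work has covered unequal priors [6], three mirror-symmetric states [7], fixed inconclusive rates [8, 9], further figures of merit [10] and sequential discrimination [11]. All of these ensembles lie in a qubit space. The extension to more states is posed as an open problem in Refs. [4, 8, 9], and Ref. [8] suggests reducing it to pairs of states, or to one state against the mixture of the others. To our knowledge, no criterion has been found that says which ensembles have an advantage.

Here we solve the single-detector certification problem for every finite-dimensional ensemble, with no restriction on the detector's response function. We obtain the exact noncontextual value, a necessary and sufficient condition for an advantage, and the largest advantage possible. Two tools are borrowed from quantum hypothesis testing. The first is the pair of distributions introduced by Nussbaum and Szkoła [12] to prove the converse of the quantum Chernoff bound. We show that noncontextuality forces these distributions on the model. The second is Frenkel's integral formula for the relative entropy [13, 14].

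The paper is organised as follows. Sec. II fixes the notation and Sec. III solves the noncontextual problem. Sec. IV establishes the existence and size of the advantage. Noise is treated in Sec. V and MED of many states in Sec. VI, and Sec. VII concludes. Two proofs are completed in the appendices.

## II. Background

### A. Minimum error and maximum confidence discrimination

Consider an ensemble $\{q_x,\rho_x\}_{x=1}^n$ on $\mathbb C^d$, with $n\ge2$ and all $q_x>0$. In MED the figure of merit is $P_{\rm guess}=\max\sum_xq_x\,\mathrm{tr}[\rho_xM_x]$, maximised over measurements.

For the confidence we focus on one detector, say the one announcing $x=1$. Put

$$q=q_1,\qquad \rho=\rho_1,\qquad \sigma=\frac1{1-q}\sum_{x\ne1}q_x\rho_x. \tag{1}$$

If the detector clicks with probabilities $p(\rho)$ and $p(\sigma)$ on these two states, its outcome rate and confidence are

$$\eta=q\,p(\rho)+(1-q)\,p(\sigma),\qquad C=\frac{q\,p(\rho)}{\eta}. \tag{2}$$

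Undetected events count as the absence of a click. The other states enter only through $\sigma$, which we treat as a single preparation. Note that $\rho$ commutes with $\sigma$ exactly when it commutes with the average state $\sum_xq_x\rho_x$.

We write $z_+=\max\{z,0\}$, and $X_\pm\ge0$ for the positive and negative parts of a Hermitian operator. An effect is an operator $M$ with $0\le M\le\mathbb I$.

### B. Noncontextual ontological model

An ontological model represents a preparation by a probability density $\mu(\lambda)$ on a space $\Omega$. A measurement is represented by response functions $\xi_y(\lambda)\ge0$ that sum to one, and outcome $y$ has probability $\int d\lambda\,\mu\,\xi_y$. A mixture of preparations is represented by the mixture of their densities. The model is *preparation noncontextual* if preparations of the same density operator have the same density [1].

## III. Certifying maximum confidence

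### A. Semi-device-independent scenario

Following Ref. [4], the states are known and the detector is not. The certifiable maximum confidence $C^{(\mathrm Q)}(\eta)$ is the largest confidence of a quantum effect with rate $\eta\in(0,1]$.

To define its noncontextual counterpart, one must say which data characterise the states. For qubits, Refs. [3, 4] use the pure states, their orthogonal partners and the associated sharp measurements. These are the eigenstates and eigenbases of $\rho$ and $\sigma$, and we make the same choice in general. Write

$$\rho=\sum_ia_iA_i,\qquad \sigma=\sum_jb_jB_j,\qquad w_{ij}=\mathrm{tr}[A_iB_j], \tag{3}$$

where $A_i$ and $B_j$ are the spectral projectors, including those onto the kernels. The *reference experiment* consists of the preparations $A_i/\mathrm{tr}A_i$ and $B_j/\mathrm{tr}B_j$ and the measurements $\{A_i\}$ and $\{B_j\}$. For two pure qubit states, the $w_{ij}$ are the confusability $c$ and its complement $1-c$.

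From now on, a *noncontextual model* is a preparation-noncontextual model that reproduces the reference experiment. The detector may have any response function. We denote by $C^{(\mathrm{NC})}(\eta)$ the largest confidence at rate $\eta$ over all such models. A contextual advantage means $C^{(\mathrm Q)}(\eta)>C^{(\mathrm{NC})}(\eta)$.

### B. Certification in a noncontextual model

Let $\alpha_i$ be $\mathrm{tr}A_i$ times the density of $A_i/\mathrm{tr}A_i$, and define $\beta_j$ in the same way. Both families decompose the maximally mixed state, so noncontextuality gives

$$\sum_i\alpha_i=\sum_j\beta_j=:\nu,\qquad \mu_\rho=\sum_ia_i\alpha_i,\qquad \mu_\sigma=\sum_jb_j\beta_j. \tag{4}$$

The Nussbaum–Szkoła distributions of $\rho$ and $\sigma$ are [12]

$$P(i,j)=a_iw_{ij},\qquad Q(i,j)=b_jw_{ij}. \tag{5}$$

**Result 1.** *Outcome probabilities $p(y|\rho)$ and $p(y|\sigma)$ of a measurement arise in a noncontextual model if and only if there is a stochastic map $t$ such that*

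$$p(y|\rho)=\sum_{ij}t(y|i,j)P(i,j),\qquad p(y|\sigma)=\sum_{ij}t(y|i,j)Q(i,j). \tag{6}$$

*In particular,*

$$C^{(\mathrm{NC})}(\eta)=\min_{0\le s\le1}\Big\{s+\frac1\eta\sum_{ij}w_{ij}\big[(1-s)qa_i-s(1-q)b_j\big]_+\Big\}. \tag{7}$$

*Necessity.* Let $\zeta_j$ be the response functions of $\{B_j\}$, and let $S_j=\{\lambda:\beta_j(\lambda)>0\}$. We ignore null sets. Preparation $B_j/\mathrm{tr}B_j$ gives outcome $j$ with certainty, so $\zeta_j=1$ on $S_j$. Since $\sum_j\zeta_j=1$, the sets $S_j$ are disjoint. By Eq. (4) they partition the support of $\nu$, and $\beta_j=\nu$ on $S_j$. In the same way, the sets $R_i=\{\lambda:\alpha_i(\lambda)>0\}$ partition that support, and $\alpha_i=\nu$ on $R_i$. The reference data then give

$$w_{ij}=\int d\lambda\,\alpha_i\zeta_j=\int_{R_i\cap S_j}d\lambda\,\nu .$$

On the cell $R_i\cap S_j$ we have $\mu_\rho=a_i\nu$ and $\mu_\sigma=b_j\nu$. Eq. (6) therefore holds with $t(y|i,j)=w_{ij}^{-1}\int_{R_i\cap S_j}d\lambda\,\nu\,\xi_y$. Cells with $w_{ij}=0$ play no role.

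*Sufficiency.* Take $\Omega=\{(i,j):w_{ij}>0\}$, with $\alpha_k(i,j)=\delta_{ik}w_{ij}$ and $\beta_k(i,j)=\delta_{jk}w_{ij}$. Let the two reference measurements read out $i$ and $j$, and put $\xi_y=t(y|\cdot)$. This reproduces the reference data and Eq. (6).

The model also respects every linear relation among the preparations. Suppose that $\sum_iu_iA_i=\sum_jv_jB_j$. Multiplying by $A_i$ on the left and by $B_j$ on the right gives $u_i=v_j$ whenever $w_{ij}>0$. Hence $\sum_iu_i\alpha_i=\sum_jv_j\beta_j$.

*The optimal detector.* Give each cell the weight $\pi_{ij}=qP(i,j)+(1-q)Q(i,j)$ and, if $\pi_{ij}>0$, the posterior $s_{ij}=qP(i,j)/\pi_{ij}$. A detector with click probabilities $t_{ij}$ and rate $\eta=\sum t_{ij}\pi_{ij}$ satisfies, for every $s$,

$$\eta C=s\eta+\sum_{ij}t_{ij}\pi_{ij}(s_{ij}-s)\le s\eta+\sum_{ij}\pi_{ij}(s_{ij}-s)_+ .$$

The last sum is the one in Eq. (7). For equality, fill the cells in decreasing order of posterior until the rate is $\eta$, and let $s$ be the posterior of the last cell used. This proves Result 1.

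## IV. Contextual advantages for certifiable maximum confidence

### A. Existence of an advantage

For $\gamma\ge0$, the largest values of $p(\rho)-\gamma p(\sigma)$ in the two theories are

$$E^{(\mathrm Q)}(\gamma)=\mathrm{tr}(\rho-\gamma\sigma)_+,\qquad E^{(\mathrm{NC})}(\gamma)=\sum_{ij}w_{ij}(a_i-\gamma b_j)_+ , \tag{8}$$

where the second follows from Eq. (6). Their difference $\Delta=E^{(\mathrm Q)}-E^{(\mathrm{NC})}$ is continuous in $\gamma$, and it controls both figures of merit.

First, MED of $\rho$ and $\sigma$ with priors in the ratio $1:\gamma$ has $P_{\rm guess}=(\gamma+E(\gamma))/(1+\gamma)$ in either theory. Second, Eq. (2) gives

$$p(\rho)-\gamma p(\sigma)=\eta\Big[\frac Cq-\gamma\,\frac{1-C}{1-q}\Big], \tag{9}$$

which increases strictly with $C$ at fixed $\eta>0$. If $\Delta(\gamma)>0$, the effect attaining $E^{(\mathrm Q)}(\gamma)$ thus has a positive rate, and a higher confidence than any noncontextual detector with that rate. If $\Delta(\gamma)<0$, the roles are exchanged.

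In both theories $\eta C(\eta)$ is concave, hence continuous on $(0,1)$, and $C(1)=q$. A strict inequality at one rate therefore extends to an open interval.

**Result 2.** *If $\rho_1$ commutes with the average state, then $C^{(\mathrm Q)}=C^{(\mathrm{NC})}$ at every rate. If it does not, then $C^{(\mathrm Q)}>C^{(\mathrm{NC})}$ on a nonempty open interval of rates, and MED of $\rho$ and $\sigma$ has a contextual advantage for some priors. If in addition $\mathrm{supp}\,\rho\subseteq\mathrm{supp}\,\sigma$, then $C^{(\mathrm Q)}<C^{(\mathrm{NC})}$ on another interval.*

*Commuting states.* The products $A_iB_j$ are orthogonal projectors. An effect $M$ has the same statistics as the classical detector $t_{ij}=\mathrm{tr}[MA_iB_j]/w_{ij}$. Conversely, any $t_{ij}$ is realised by $M=\sum t_{ij}A_iB_j$. The two theories therefore agree.

*A sum rule.* Suppose that $\mathrm{supp}\,\rho\subseteq\mathrm{supp}\,\sigma$. Frenkel's formula [13], in the form of Corollary 2.3 of Ref. [14], expresses $D(\rho\|\sigma)=\mathrm{tr}[\rho(\ln\rho-\ln\sigma)]$ as

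$$D(\rho\|\sigma)=\int_1^\infty d\gamma\,\Big[\frac{\mathrm{tr}(\rho-\gamma\sigma)_+}{\gamma}+\frac{\mathrm{tr}(\sigma-\gamma\rho)_+}{\gamma^2}\Big].$$

Substitute $\gamma\to1/\gamma$ in the second term and use $\mathrm{tr}(\gamma\sigma-\rho)_+=E^{(\mathrm Q)}(\gamma)-1+\gamma$. This gives

$$D(\rho\|\sigma)=\int_0^\infty\frac{d\gamma}\gamma\,\big[E^{(\mathrm Q)}(\gamma)-(1-\gamma)_+\big]. \tag{10}$$

The same formula applies to $P$ and $Q$, regarded as diagonal states, with $E^{(\mathrm{NC})}$ in place of $E^{(\mathrm Q)}$. Moreover, $D(P\|Q)=\sum_{ij}w_{ij}a_i\ln(a_i/b_j)=D(\rho\|\sigma)$. Subtracting the two formulas yields

$$\int_0^\infty\frac{d\gamma}{\gamma}\,\Delta(\gamma)=0. \tag{11}$$

So $\Delta$ either vanishes identically or takes both signs. Appendix A shows that the first possibility forces $[\rho,\sigma]=0$. It also shows that $\Delta$ is positive somewhere for every noncommuting pair, whatever the supports. This completes the proof of Result 2.

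### B. Size of the advantage

One might expect larger dimensions to allow ever larger advantages. In fact the extreme cases already occur for qubits.

**Result 3.** *For every ensemble and every rate,*

$$1-C^{(\mathrm Q)}(\eta)\ \ge\ \big(1-C^{(\mathrm{NC})}(\eta)\big)^2, \tag{12}$$

*and hence $C^{(\mathrm Q)}-C^{(\mathrm{NC})}\le1/4$. For MED of any two states with any priors,*

$$\big(2P^{(\mathrm Q)}_{\rm guess}-1\big)^2\le 2P^{(\mathrm{NC})}_{\rm guess}-1, \tag{13}$$

*and hence $P^{(\mathrm Q)}_{\rm guess}-P^{(\mathrm{NC})}_{\rm guess}\le1/8$. Pure qubit states approach every point on the boundary of Eq. (12) and attain equality in Eq. (13).*

The proof is in Appendix B. Other one-shot comparisons between two states and their Nussbaum–Szkoła distributions can be found in Refs. [12, 15, 16].

### C. Low outcome rates

Let $s_{\max}$ be the largest posterior $s_{ij}$. Then $C^{(\mathrm{NC})}(\eta)=s_{\max}$ whenever $\eta$ is at most the weight of the corresponding cell. Appendix B shows that no quantum effect has a confidence above $s_{\max}$. There is consequently no advantage at sufficiently low rates. In this scenario, a confidence witnesses contextuality only when it is reported together with the rate.

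## V. Certifiable maximum confidence in the presence of noise

We first apply Result 1 to the equiprobable qubit states of Ref. [4],

$$\rho_x=r|\psi_x\rangle\langle\psi_x|+(1-r)\frac{\mathbb I}2,\qquad x=1,2, \tag{14}$$

with $0<r\le1$ and $0<c=|\langle\psi_1|\psi_2\rangle|^2<1$. It is convenient to use $\delta=|1-2\eta|$ and $G=4\eta\,(C-\tfrac12)$.

### A. Quantum states

The quantum optimum is derived in Appendix B of Ref. [4]. With $h=\sqrt{(1-c)(1-r^2c)}$, it reads

$$G^{(\mathrm Q)}=\begin{cases}\sqrt{(1-c)(r^2-\delta^2/c)},&\delta\le r^2c,\\ r(1-c)(1-\delta)/h,&\delta\ge r^2c.\end{cases} \tag{15}$$

### B. Noncontextual model

The cells have posteriors $(1+r)/2$, $1/2$ and $(1-r)/2$, with total weights $(1-c)/2$, $c$ and $(1-c)/2$. Filling them in this order gives

$$G^{(\mathrm{NC})}=r\min\{1-\delta,\ 1-c\}. \tag{16}$$

### C. Comparison

Note that $1-c\le h\le1-r^2c$. For $\delta<r^2c$ we have $1-\delta>h$ and $G^{(\mathrm Q)}>rh\ge G^{(\mathrm{NC})}$. For $\delta\ge r^2c$, Eq. (15) exceeds Eq. (16) exactly when $1-\delta>h$. The advantage therefore occurs precisely for

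$$\frac h2<\eta<1-\frac h2 . \tag{17}$$

The noncontextual value in Ref. [4] agrees with Eq. (16) when $r=1$ or $\delta\le rc$. Elsewhere that work obtains a smaller value, and it reports an advantage at all rates for noisy states.

The difference comes from a restriction on the response functions. At low rates, Ref. [4] takes them to be proportional to a sharp response function that clicks with probability $1/2$ on the maximally mixed state, and it prescribes a related form at high rates. The low-rate form also appears in Refs. [8, 10]. Further knowledge of the detector could justify this restriction, but preparation noncontextuality and the outcome rate do not imply it.

For example, consider the noncontextual detector that clicks only on the cell belonging to both $\psi_1$ and $\psi_2^\perp$. It has rate $(1-c)/2$ and confidence $(1+r)/2$, which exceeds the quantum maximum when $r<1$. For an uncharacterised detector, Eq. (17) is the correct range.

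### D. Imperfect reference measurements

Result 1 uses perfect correlations in the reference experiment, but the inequality that witnesses the advantage does not need them. Return to general $\rho$ and $\sigma$, and assume only Eq. (4). Replace $\{B_k\}$ by an arbitrary measurement with response functions $\zeta_k$. The observed data are $U_{ik}=\int d\lambda\,\alpha_i\zeta_k$ and $V_{jk}=\int d\lambda\,\beta_j\zeta_k$.

For each $k$, Eq. (4) gives the pointwise identity

$$\mu_\rho-\gamma\mu_\sigma=\sum_i\alpha_i\,(a_i-\gamma b_k)+\gamma\sum_j\beta_j\,(b_k-b_j).$$

Multiply by $\xi\zeta_k$, where $\xi$ is the detector's response function. Sum over $k$, integrate, and use $\xi z\le z_+$. The result is

$$p(\rho)-\gamma p(\sigma)\le\sum_{ik}U_{ik}(a_i-\gamma b_k)_++\gamma\sum_{jk}V_{jk}(b_k-b_j)_+ . \tag{18}$$

For ideal data the right-hand side equals $E^{(\mathrm{NC})}(\gamma)$. For two pure qubit states and $\gamma=1$, Eq. (18) reduces to the noise-robust inequality of Ref. [3].

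Suppose that the optimal detector and the reference measurement are each replaced, with probability $\epsilon$, by an arbitrary quantum measurement. The left-hand side falls by at most $\epsilon(1+\gamma)$. The two sums rise by at most $\epsilon$ and $\epsilon\gamma d\|\sigma\|_\infty$. The violation thus persists whenever

$$\epsilon<\frac{\Delta(\gamma)}{2+\gamma+\gamma d\|\sigma\|_\infty}.$$

By Result 2, every noncommuting pair tolerates some such noise.

## VI. Contextual advantages for MED of many states

We now let all $n$ detectors operate together. The reference experiment is enlarged to contain the eigenspace preparations and measurements of every $\rho_x=\sum_ia^x_iA^x_i$. Define

$$e_{xx'}=\sum_{ij}\mathrm{tr}[A^x_iA^{x'}_j]\,\min\{q_xa^x_i,\ q_{x'}a^{x'}_j\}.$$

**Result 4.** *For every tree $\mathcal T$ on $\{1,\dots,n\}$, every noncontextual model obeys*

$$P_{\rm guess}\le1-\sum_{\{x,x'\}\in\mathcal T}e_{xx'}. \tag{19}$$

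*For $n$ equiprobable pure states in $\mathbb C^n$ with $\langle\psi_x|\psi_{x'}\rangle=g\in(0,1)$ for all $x\ne x'$, this bound is attained. Quantum theory exceeds it if and only if $g>1-4/n$.*

*The bound.* We use the argument behind Hunter's union bound [17]. Fix $\lambda$, put $f_x=q_x\mu_x(\lambda)$, and root the tree at a vertex where $f_x$ is largest. Every other vertex $x$ has one edge to its parent, and the minimum of $f$ on that edge is at most $f_x$. Hence

$$\max_xf_x\le\sum_xf_x-\sum_{\{x,x'\}\in\mathcal T}\min\{f_x,f_{x'}\}.$$

The integral of the left-hand side bounds $P_{\rm guess}$. By the cell structure of Sec. III B, $\int d\lambda\,\min\{f_x,f_{x'}\}=e_{xx'}$. This proves Eq. (19).

*Noncontextual model.* For the equiangular states, $e_{xx'}=g^2/n$. Take ontic states $0,1,\dots,n,\star$ with

$$\nu(0)=g^2,\qquad \nu(x)=1-g^2\ \ (1\le x\le n),\qquad \nu(\star)=(n-1)g^2 .$$

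Represent the projector onto $\psi_x$ by $\nu$ restricted to $\{0,x\}$, and its complement by the remainder of $\nu$. Let the test for $\psi_x$ click on $\{0,x\}$. This reproduces the reference data.

There are no further linear relations to respect. Indeed, the operators $|\psi_x\rangle\langle\psi_{x'}|$ form a basis. The coefficients of $\mathbb I$ in this basis form the inverse of the Gram matrix, which is not diagonal. So $\mathbb I$ and the $n$ projectors are linearly independent.

Guessing $x$ on ontic state $x$, and arbitrarily otherwise, attains

$$1-P^{(\mathrm{NC})}_{\rm guess}=\frac{(n-1)g^2}{n}. \tag{20}$$

*Quantum states.* The square-root measurement is optimal for equiprobable pure states that are cyclically permuted by a unitary [18]. The Gram matrix has the simple eigenvalue $u^2=1+(n-1)g$ and the $(n-1)$-fold eigenvalue $v^2=1-g$. Taking $u,v>0$, we get $P^{(\mathrm Q)}_{\rm guess}=[u+(n-1)v]^2/n^2$. Since $u^2+(n-1)v^2=n$ and $u^2-v^2=ng$,

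$$1-P^{(\mathrm Q)}_{\rm guess}=\frac{(n-1)(u-v)^2}{n^2}=\frac{(n-1)g^2}{(u+v)^2}. \tag{21}$$

*Comparison.* Eq. (21) is smaller than Eq. (20) exactly when $(u+v)^2>u^2+(n-1)v^2$, that is, when $2u>(n-2)v$. Squaring gives $g>1-4/n$. Three or four such states thus always show an advantage, while five or more do so only if they overlap sufficiently.

## VII. Conclusion

Once the confusabilities of the eigenspaces are fixed, noncontextual discrimination of two mixed states is the same task as discrimination of their Nussbaum–Szkoła distributions. This gives the noncontextual certifiable maximum confidence for any ensemble. It also identifies noncommutativity with the average state as the exact condition for an advantage, and shows that the supremum of that advantage is $1/4$.

These statements refer to the reference experiment of Sec. III A, which extends the one used in Refs. [3, 4]. Additional reference data can only lower the noncontextual value. The advantages found here would survive, but the absence of an advantage for commuting states and the limits in Result 3 need not. For $n$ detectors operating together, Eq. (19) is shown to be tight for one family, and the exact value for general ensembles remains open.

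## Appendix A: Noncommuting states have $\Delta(\gamma)>0$ for some $\gamma>0$

Call an effect $M$ *optimal at* $\gamma$ if $\mathrm{tr}[MX]=\mathrm{tr}X_+$ for $X=\rho-\gamma\sigma$. We have

$$\mathrm{tr}X_+-\mathrm{tr}[MX]=\mathrm{tr}[(\mathbb I-M)X_+]+\mathrm{tr}[MX_-],$$

and both terms on the right are nonnegative. Optimality therefore implies $(\mathbb I-M)X_+=MX_-=0$, and so

$$MX=X_+=XM. \tag{A1}$$

Assume $[\rho,\sigma]\ne0$, and let $K$ be the projector onto the kernel of $\sigma$. There are three cases.

*First, suppose that $\mathrm{supp}\,\rho\subseteq\mathrm{supp}\,\sigma$.* By Eq. (11), $\Delta$ takes both signs unless it vanishes identically. Suppose that it vanishes. Then $E^{(\mathrm Q)}=E^{(\mathrm{NC})}$ is piecewise affine and is zero for large $\gamma$. Choose $0=\gamma_0<\gamma_1<\dots<\gamma_m$ such that $E^{(\mathrm Q)}$ is affine on each $[\gamma_{k-1},\gamma_k]$ and zero from $\gamma_m$ onwards.

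Let $M_k$ be optimal at the midpoint of $[\gamma_{k-1},\gamma_k]$. The affine function $\gamma\mapsto\mathrm{tr}[M_k(\rho-\gamma\sigma)]$ never exceeds $E^{(\mathrm Q)}$ and touches it at that midpoint. The two therefore agree on the whole interval. By Eq. (A1), $M_k$ commutes with $\rho-\gamma\sigma$ for two different values of $\gamma$, and hence with $\sigma$.

Put $M_0=\mathbb I$ and $M_{m+1}=0$. For each $k=0,\dots,m$, both $M_k$ and $M_{k+1}$ are optimal at $\gamma_k$. Eq. (A1) then gives $(M_k-M_{k+1})(\rho-\gamma_k\sigma)=0$. Summing over $k$,

$$\rho=\sum_{k=0}^m\gamma_k(M_k-M_{k+1})\,\sigma .$$

The right-hand side commutes with $\sigma$, which is a contradiction. Hence $\Delta$ takes both signs.

*Second, suppose that $[\rho,K]=0$.* Write $\rho=\kappa\rho'+K\rho K$, where $\rho'$ is a state supported within $\mathrm{supp}\,\sigma$. Since $[\rho,\sigma]\ne0$, we have $\kappa>0$ and $[\rho',\sigma]\neq0$. The block $K\rho K$ contributes $\mathrm{tr}[\rho K]$ to both quantities in Eq. (8). Thus $\Delta(\gamma)=\kappa\Delta'(\gamma/\kappa)$, where $\Delta'$ belongs to the pair $(\rho',\sigma)$. The first case applies to that pair.

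*Third, suppose that $[\rho,K]\ne0$.* Take $\gamma$ so large that $\gamma b_j\ge a_i$ for all $i$ and all $b_j>0$. Then

$$E^{(\mathrm{NC})}(\gamma)=\mathrm{tr}[\rho K]=\mathrm{tr}[K(\rho-\gamma\sigma)].$$

The projector $K$ does not commute with $\rho-\gamma\sigma$, so by Eq. (A1) it is not optimal. Hence $\Delta(\gamma)>0$.

## Appendix B: Derivation of the bounds on the advantage

We slice positive operators into spectral projectors, a standard device in operator theory (see, e.g., Ref. [19]). Let $X=\sum_ix_iA_i$ and $Y=\sum_jy_jB_j$ with $x_i,y_j\ge0$. For $t\ge0$, put $X_t=\sum_{x_i>t}A_i$ and $Y_t=\sum_{y_j>t}B_j$. Then $X=\int_0^\infty X_t\,dt$ and $Y=\int_0^\infty Y_t\,dt$, and

$$\int_0^\infty dt\,\mathrm{tr}[X_t(\mathbb I-Y_t)]=\sum_{ij}w_{ij}(x_i-y_j)_+ . \tag{B1}$$

For any effect $M$, write $\sqrt MX_t=\sqrt MY_tX_t+\sqrt M(\mathbb I-Y_t)X_t$. Taking Hilbert–Schmidt norms gives

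$$\sqrt{\mathrm{tr}[MX_t]}\le\sqrt{\mathrm{tr}[MY_t]}+\sqrt{\mathrm{tr}[X_t(\mathbb I-Y_t)]}.$$

Minkowski's inequality in $L^2(dt)$ and Eq. (B1) then yield

$$\sqrt{\mathrm{tr}[MX]}\le\sqrt{\mathrm{tr}[MY]}+\Big(\sum_{ij}w_{ij}(x_i-y_j)_+\Big)^{1/2}. \tag{B2}$$

*Confidence.* Take $X=(1-s)q\rho$ and $Y=s(1-q)\sigma$. An effect with rate $\eta$ and confidence $C$ has $\mathrm{tr}[MX]=(1-s)C\eta$ and $\mathrm{tr}[MY]=s(1-C)\eta$. For $s=s_{\max}$ the sum in Eq. (B2) vanishes, so $C\le s_{\max}$. This is the claim used in Sec. IV C.

Now let $s$ be the minimiser in Eq. (7), and let $M$ attain $C^{(\mathrm Q)}(\eta)$. Write $s=\sin^2\theta$ and $C^{(\mathrm Q)}=\sin^2\phi$, with both angles in $[0,\pi/2]$. Eqs. (7) and (B2) give

$$C^{(\mathrm{NC})}\ge\sin^2\theta+\big([\sin(\phi-\theta)]_+\big)^2 .$$

If $\theta\ge\phi$, the right-hand side is at least $\sin^2\phi\ge1-\cos\phi$. If $\theta<\phi$, it equals $1-\cos\phi\cos(\phi-2\theta)\ge1-\cos\phi$. In both cases $1-C^{(\mathrm{NC})}\le\cos\phi$, which is Eq. (12). With $z=1-C^{(\mathrm{NC})}$, the advantage is at most $z-z^2\le1/4$.

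*Sharpness.* Fix $q\in(0,1/2)$. Take the pure states $(\cos\varepsilon,\sin\varepsilon)$ and $(1,0)$, with priors $q$ and $1-q$. Let $M$ project onto $(\sin\chi,\cos\chi)$, where $\chi=(1-2q)\varepsilon$. The click probabilities are $\sin^2(\chi+\varepsilon)$ and $\sin^2\chi$. As $\varepsilon\to0$, the rate is $\eta=(1-q)\varepsilon^2+O(\varepsilon^4)$ and the confidence tends to $4q(1-q)$.

Choosing $s=q$ in Eq. (7) gives

$$C^{(\mathrm{NC})}(\eta)\le q+\frac{q(1-q)\sin^2\varepsilon}{\eta}\longrightarrow2q .$$

Together with Eq. (12), this shows that $(C^{(\mathrm{NC})},C^{(\mathrm Q)})\to\big(2q,\,1-(1-2q)^2\big)$. These limits trace out the boundary of Eq. (12). At $q=1/4$ the advantage tends to $1/4$.

*Guessing probability.* Take $X=q\rho$ and $Y=(1-q)\sigma$. The Helstrom bound [2] gives $2P^{(\mathrm Q)}_{\rm guess}-1=\|X-Y\|_1$. Result 1 and Eq. (B1), applied in both orders, give

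$$2P^{(\mathrm{NC})}_{\rm guess}-1=\sum_{ij}w_{ij}|x_i-y_j|=\int_0^\infty dt\,\|X_t-Y_t\|_2^2 .$$

The rank of $X_t-Y_t$ is at most $\mathrm{tr}[X_t+Y_t]$, and this trace integrates to one. By the Cauchy–Schwarz inequality,

$$\|X-Y\|_1\le\int_0^\infty dt\,\sqrt{\mathrm{tr}[X_t+Y_t]}\;\|X_t-Y_t\|_2\le\sqrt{2P^{(\mathrm{NC})}_{\rm guess}-1}.$$

This is Eq. (13). With $z=2P^{(\mathrm Q)}_{\rm guess}-1$, the advantage is at most $(z-z^2)/2\le1/8$. For equiprobable pure states, both sides of Eq. (13) equal $1-c$, and the advantage is $1/8$ at $c=3/4$.
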